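# Resurgence and renormalons of single-scale Dyson–Schwinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the perturbative solution of every single-scale Dyson–Schwinger system with finitely many massless Feynman kernels is resurgent. The kernels may have any loop order, with insertions into all their edges. On every sheet, the singularities of the Borel transform are confined to the renormalon positions $\mathbb Z/b$, where $b$ is the one-loop coefficient of the beta function. We also prove Borel summability under a decay condition, and we find the large-order behaviour of the chord diagram expansion for meromorphic kernels whose nearest poles are simple. For the Wess–Zumino equation we prove resurgence, lateral Borel summability, and the growth law $S\,3^n\Gamma(n+2/3)$ with $S>0$.

## 1. Introduction

Courtiel and Yeats [CY1] studied terminal chords in order to extract physics from the chord diagram solution [MY] of a Dyson–Schwinger equation with an arbitrary kernel. Such series usually diverge. The basic questions are therefore whether the Borel transform can be continued, where its singularities lie, whether the series can be summed, and how its coefficients grow.

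Since 't Hooft [tH] and Parisi [P], one expects iterated insertions to produce singularities, called renormalons, at integer multiples of $1/b$. We prove that for finitely many Feynman kernels the continuation exists and there are no other singularities.

### 1.1 The equations

We use the general single-scale framework of [OY]. Let $I$ be a finite set, and for $i\in I$ let $\mathcal P_i$ be a finite set of primitives. A primitive $p$ has:

- a loop order $w_p\ge1$;
- a finite set $E_p$ of insertion places, with exponent vectors $\mu_e\in\mathbb C^I$;
- a *kernel* $A_p(\rho)$, holomorphic near $0\in\mathbb C^{E_p}$.

Write $\rho_S=\sum_{e\in S}\rho_e$ and $\mu_S=\sum_{e\in S}\mu_e$. In physics, $A_p$ is $\rho_{E_p}$ times the Mellin transform of $p$. With $G^\mu=\prod_iG_i^{\mu_i}$, the system is

$$\partial_LG_i(x,L)=\sum_{p\in\mathcal P_i}x^{w_p}A_p\big((\partial_{L_e})_e\big)\prod_{e\in E_p}G(x,L_e)^{\mu_e}\Big|_{L_e=L},\qquad G_i(x,0)=1. \tag{1}$$

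As usual, we assume there is an invariant charge: for some $s\in\mathbb C^I$, we have $\mu_{E_p}=\mathbf 1_i+w_ps$ for all $p\in\mathcal P_i$. Here $\mathbf 1_i$ is the $i$-th unit vector.

The system has a unique solution in $\mathbb C[L][[x]]^I$. Its anomalous dimensions are $\gamma_i=\partial_LG_i(x,0)$, and its beta function is $x\,(s\cdot\gamma)=bx^2+O(x^3)$. Put

$$D_\mu=(s\cdot\gamma)\,x\partial_x+\mu\cdot\gamma,\qquad \Big\langle\prod_e\rho_e^{k_e}\Big\rangle=\prod_e\big(D_{\mu_e}^{k_e}1\big),$$

and extend $\langle\cdot\rangle$ linearly to power series. The renormalization group equation, recalled in §2, turns (1) into

$$\gamma_i=\sum_{p\in\mathcal P_i}x^{w_p}\langle A_p\rangle,\qquad G_i=e^{LD_{\mathbf 1_i}}1. \tag{2}$$

Our results apply to (2) with arbitrary $s$ and $\mu_e$. Two examples have a single unknown.

**The chord diagram equation.** Let $F(\rho)=\sum_{k\ge0}f_k\rho^{k-1}$. The equation of [MY, CY1] gives $\gamma=x\langle\rho F(\rho)\rangle$ with $\mu=1$ and $s=2$. Its solution is

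$$\gamma=\sum_Cx^{|C|}f_{t_1-1}\,f_0^{|C|-k}\prod_{j=2}^kf_{t_j-t_{j-1}}, \tag{3}$$

summed over connected chord diagrams $C$, where $t_1<\dots<t_k$ are the indices of the terminal chords.

**The Wess–Zumino equation** [BS, BC]. This is $\gamma=x\langle H\rangle$ with $\mu_1=\mu_2=1$, $s=3$, and

$$H(\rho_1,\rho_2)=\frac{\Gamma(1-\sigma)\Gamma(1+\rho_1)\Gamma(1+\rho_2)}{\Gamma(2+\sigma)\Gamma(1-\rho_1)\Gamma(1-\rho_2)},\qquad\sigma=\rho_1+\rho_2. \tag{4}$$

### 1.2 What was known

Combinatorial formal solutions of (1) are known in full generality [MY, B+, OY]. Their log expansions, for one insertion place, are studied in [CY1, CY2].

Resurgence was known when the equation reduces to finitely many ordinary differential equations, where the theory of Écalle [E] and Kamimoto [K] applies. The main case is one insertion place with $1/F$ a polynomial. It is analysed in detail in [BK, BD, BDM, BB, BDY]. Yeats [Y] bounded the radius of convergence of the Borel transform after a reduction to such kernels, under growth assumptions on the reduced data. Balduf [Ba] computed growth parameters in further examples.

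The best-studied case with several insertion places is (4).

- Bellon and Schaposnik [BS] found numerically that successive coefficients have ratio close to $-(3n+2)$. Bellon [Be1, Be2] derived this from approximate differential equations.
- Bellon and Clavier [BC] located the Borel singularities and computed their exponents. Their argument presupposes a continuation with singularities of algebraic type; see [C1, §4.4.1].
- Clavier [C2] takes the resurgence of $\gamma$ as input, and deduces resurgence and summability statements for $G$.

I know of no earlier proof that the continuation exists for (4), or for (3) with infinitely many poles, and of no general result for multi-loop kernels.

### 1.3 Results

The Borel transform of $h=\sum_{n\ge0}h_nx^n$ is $\hat h(\xi)=\sum_{n\ge1}h_n\xi^{n-1}/(n-1)!$.

A family $N$ of nonempty sets is *nested* if any two members are disjoint or comparable. Let $\Sigma$ be a closed discrete subset of $\mathbb C$ with $0\notin\Sigma$. A kernel is **$\Sigma$-admissible** if it is a finite sum of terms

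$$\Phi\big((\rho_S)_{S\in N}\big),\qquad N\text{ nested}, \tag{5}$$

with $\Phi$ holomorphic on $(\mathbb C\setminus\Sigma)^N$. The family $N$ may vary from term to term. Every meromorphic function of one variable that is regular at $0$ is admissible, with $\Sigma$ its set of poles.

Put $P=\{\xi:b\xi\in\Sigma\}$, and define the finite sets

$$\Omega_\ell=\Big\{\omega_1+\dots+\omega_k:\ k\ge1,\ \omega_j\in P,\ \sum_j|\omega_j|\le\ell\Big\}.$$

A piecewise $C^1$ path $\pi$ from $0$, parametrized by arc length, is *allowed* if $\pi(t)\notin\Omega_t$ for all $t$. Continuation along all allowed paths is endless continuability in the sense of [KS], the defining property of a resurgent series.

**Theorem 1 (resurgence).** If all kernels are $\Sigma$-admissible, then the Borel transforms of $\gamma_i$ and of $G_i(\cdot,L)$, for every $L\in\mathbb C$, converge near $0$ and continue analytically along every allowed path.

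A *Feynman kernel* is a linear combination of analytically regularized massless propagator integrals in even dimension that is holomorphic at $\rho=0$. Numerators are allowed, and so are subdivergences that cancel in the combination. The precise definition is in §5.

**Theorem 2 (renormalon positions).** Every Feynman kernel is $(\mathbb Z\setminus\{0\})$-admissible. Consequently, for any system with finitely many Feynman kernels and $b\ne0$, the Borel transforms of the anomalous dimensions, the beta function and the Green functions are holomorphic in $|\xi|<1/|b|$. They continue along every path that avoids $b^{-1}\mathbb Z$ after leaving $0$. If $b=0$, they are entire.

**Theorem 3 (summability).** Let $b\neq0$ and $\theta\in\mathbb R$, and put
$$W_\varepsilon=\{|\zeta|<\varepsilon\}\cup\{|\arg(\zeta/b)-\theta|<\varepsilon\}.$$
Suppose that, for some $\varepsilon>0$, every kernel is a finite sum of terms (5) with $\Phi$ holomorphic on $W_\varepsilon^N$ and $|\Phi(\zeta)|\le C\prod_S(1+|\zeta_S|)^{-\varepsilon}$. Then every $\hat\gamma_i$ is holomorphic, with at most exponential growth, in a sector around the direction $\theta$. Thus $\gamma_i$ is Borel summable in that direction.

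In the next two theorems there is one unknown, and $\gamma_n$ denotes its $n$-th coefficient.

**Theorem 4 (large orders).** Let $\gamma=x\langle\rho F(\rho)\rangle$ with one insertion place, where $F=\sum_{k\ge0} f_k\rho^{k-1}$ is meromorphic on $\mathbb C$ and $sf_0\ne0$. Suppose that $F$ has nonzero poles, and that those of least modulus $r$ are simple. Let $Z$ be the set of these nearest poles. Then there are constants $S_z$ such that

$$\gamma_n=\sum_{z\in Z}\Big(\frac{sf_0}{z}\Big)^n\Gamma(n+\alpha_z)\big(S_z+O(1/n)\big),\qquad \alpha_z=\frac\mu s\Big(1+\frac{zf_1-\operatorname{Res}_zF}{f_0}\Big)-1 .$$

If $S_z=0$, then $\hat\gamma$ is regular at $z/b$. If $\mu,s>0$ and all $f_k\ge0$, then $r\in Z$ and $S_r\ne0$.

Courtiel and Yeats found that $f_0$ and $f_1$ govern each log expansion. For the whole series (3), the rate and the exponent also depend on the nearest pole and its residue, and on nothing else. As checks, $F=1/(\rho(1-\rho))$ gives the classical order $2^n\Gamma(n+\frac12)$ for connected chord diagrams, and the $\phi^3$ kernel gives the exponent $23/12$ of [BDM].

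**Theorem 5 (Wess–Zumino).** For the Wess–Zumino equation, $\hat\gamma$ continues along every path that avoids $\frac13\mathbb Z$ after leaving $0$. The series $\gamma$ is Borel summable in all directions $0<|\theta|<\pi/2$. Moreover,

$$\gamma_n=(-1)^{n-1}S\,3^n\,\Gamma(n+\tfrac23)\big(1+O(1/n)\big)\quad\text{with }S>0,$$

and $\gamma_{n+1}/\gamma_n=-(3n+2)+O(n^{-2/3})$.

**Scope.** A full field theory has infinitely many primitives, whose sum is expected to produce instanton singularities as well. We do not treat that sum. Theorem 2 confines the singularities to a lattice, but does not assert that every lattice point is singular.

**Method.** Attaching a resolvent of $D_\mu$ to a pole of the kernel, and using contour integrals in $\rho$, are ideas from [Be2, BC]. The new observation is that all Feynman kernels decompose into nested terms, and that nested terms act by *compositions* of resolvents. In the Borel plane these compositions are convolutions indexed by trees, which can be continued with bounds uniform in the tree.

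## 2. Nested resolvents

We first derive (2). Put $c=G(x,L')$. By the invariant charge condition, both $G_i(x,L+L')$ and $c_iG_i(xc^s,L)$ satisfy the differential equation in (1), with value $c$ at $L=0$. They therefore agree, order by order in $x$.

Differentiating at $L'=0$ gives $\partial_LG_i=D_{\mathbf 1_i}G_i$. Hence $\partial_LG^\mu=D_\mu G^\mu$ and $\partial_L^kG^\mu|_{L=0}=D_\mu^k1$. This yields (2).

Each $D_\mu$ raises the order in $x$. So for $\zeta\ne0$ the resolvent
$$R_{\zeta,\mu}=(1-D_\mu/\zeta)^{-1}$$
is defined on $\mathbb C[[x]]$.

If $B$ and $B'$ involve disjoint sets of variables, then $\langle BB'\rangle=\langle B\rangle\langle B'\rangle$. If $B$ involves only variables in $S$, the Leibniz rule gives $\langle\rho_SB\rangle=D_{\mu_S}\langle B\rangle$, and so

$$\big\langle(1-\rho_S/\zeta)^{-1}B\big\rangle=R_{\zeta,\mu_S}\langle B\rangle .$$

For a nested family $N$ it follows that

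$$\Big\langle\prod_{S\in N}(1-\rho_S/\zeta_S)^{-1}\Big\rangle=\prod_{S\text{ maximal in }N}Y_S,\qquad Y_S=R_{\zeta_S,\mu_S}\prod_{S'}Y_{S'}. \tag{6}$$

Here $S'$ runs over the maximal members of $N$ strictly inside $S$, and an empty product is $1$.

## 3. Tree monomials

Let $\nabla=x^2\partial_x$. If $m$ is holomorphic near $0$, then $m(\nabla)$ acts on $\mathbb C[[x]]$. It sends $1$ to $m(0)$ and multiplies Borel transforms by $m(\xi)$. Products in $x\mathbb C[[x]]$ become convolutions $\int_0^\xi\hat g(\eta)\hat h(\xi-\eta)\,d\eta$.

Fix an open set $U\ni0$. A *multiplier* is a holomorphic function $m$ on $U$ with $|m|\le1$. A *monomial of size 1* is a series $m(\nabla)x$. A *monomial of size $n>1$* is a series $m(\nabla)(T'T'')$, where $T'$ and $T''$ are monomials whose sizes add up to $n$.

Let $\mathcal T_n\subset x^n\mathbb C[[x]]$ be the closed convex hull of the monomials of size $n$, for coefficientwise convergence. Let $\mathcal T_0$ be the closed unit disc of constants. On any open subset of $U$ that is star-shaped about $0$, induction and Vitali's theorem give

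$$|\hat T(\xi)|\le\frac{|\xi|^{n-1}}{(n-1)!}\qquad(T\in\mathcal T_n,\ n\ge1). \tag{7}$$

By Cauchy's estimates, $\mathcal T_n$ is compact. Also $\mathcal T_n\mathcal T_k\subset\mathcal T_{n+k}$, and multipliers preserve $\mathcal T_n$.

Let $\varphi=\sum\varphi_nt^n$ have nonnegative coefficients. Write $h\prec\varphi$ if $h=\sum_n\varphi_nT_n$ with $T_n\in\mathcal T_n$. This relation respects sums and products, and $x\prec t$. If $h\prec\varphi$, then $m(\nabla)h\prec(\sup_U|m|)\,\varphi$ for every bounded holomorphic $m$.

The set $\{h:h\prec\varphi\}$ is compact, convex and balanced. It is therefore closed under limits, and under integration against complex measures of total variation at most $1$.

The next lemma is a version of Kamimoto's estimate [K, Theorem 3.9], which builds on [S, KS]. We give a short proof using their deformation vector field.

**Lemma 6.** For every allowed path $\pi$ there are a compact set $K\subset\mathbb C\setminus P$ containing $0$, and constants $C,\varepsilon>0$, with the following property. If $U\supset K$, $n\geq1$ and $T\in\mathcal T_n$, then $\hat T$ continues along $\pi$. Each germ so obtained is holomorphic and bounded by $C^n/(n-1)!$ on the disc of radius $\varepsilon$ about its centre.

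*Proof.* Continuation with such uniform bounds passes to coefficientwise limits, by Vitali's theorem along a finite chain of discs. So it suffices to treat monomials. If $P$ is empty, use (7) on a large disc.

Otherwise let $r=\min_{\omega\in P}|\omega|$. The set $K$ will contain the disc $|\xi|\le r/2$, where (7) applies. Replace a short initial piece of $\pi$ by its chord, of length $a\in(0,r/2)$. The path remains allowed. Parametrize the rest of it by arc length $t\in[0,\ell]$.

Give $\mathbb R\times\mathbb C$ the maximum norm. The set
$$\Lambda=\{(0,0)\}\cup\{(\lambda,\omega):\omega\in\Omega_\lambda\}$$
is closed and stable under addition. Hence $d=\operatorname{dist}(\cdot,\Lambda)$ is $1$-Lipschitz and subadditive. Put $X(t)=(a+t,\pi(t))$. Choose $\delta>0$ with $d(X(t))\ge\delta$ for all $t$, and set $C_0=e^{\ell/\delta}$.

Call a Lipschitz path $Y=(\lambda,y)$ *subordinate, of weight $\tau\in[0,a]$*, if

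$$Y(0)=\tfrac\tau aX(0),\qquad \dot Y=\kappa(t)\dot X,\qquad0\le\kappa\le\min\big(1,d(Y)/\delta\big).$$

Then $d(Y(0))=\tau$. The path $X$ itself is subordinate, of weight $a$.

*Step 1: subordinate paths stay away from $P$.* We have $|y|\le\lambda\le a+\ell$ and $d(Y)\le\lambda$. Gronwall's inequality gives $d(Y)\ge\tau/C_0$ and $\lambda\le C_0\tau$. Thus $d(Y)\ge\lambda/C_0^2$.

Suppose $|y-\omega|<r/2$ for some $\omega\in P$. Then $\lambda>r/2$, and the point $(\max(\lambda,|\omega|),\omega)\in\Lambda$ is within $|y-\omega|$ of $Y$. Hence $|y-\omega|\ge r/(2C_0^2)$. So $y$ stays in

$$K=\{\xi:\ |\xi|\le r+\ell,\ \operatorname{dist}(\xi,P)\ge r/(2C_0^2)\}.$$

*Step 2: subordinate paths split.* Let $Y$ have weight $\tau>0$. For $0\le v\le\tau$, solve

$$\dot Z_v=\frac{d(Z_v)}{d(Z_v)+d(Y-Z_v)}\,\dot Y,\qquad Z_v(0)=\tfrac vaX(0).$$

The denominator is at least $d(Y)>0$, and the fraction is $1/d(Y)$-Lipschitz in $Z_v$. Since $|\dot Y|\le d(Y)/\delta$, the vector field is $1/\delta$-Lipschitz. So the solution exists, is unique, and is $C_0$-Lipschitz in $v$.

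Uniqueness gives $Z_0=0$ and $Z_\tau=Y$. The lower bound on the denominator also shows that $Z_v$ and $Y-Z_v$ are subordinate, of weights $v$ and $\tau-v$.

*Step 3: induction.* We claim that for every monomial $T$ of size $n$ and every subordinate $Y$ of weight $\tau$, the germ $\hat T$ continues along $y$, with

$$|\hat T(y(t))|\le(C_0\tau)^{n-1}/(n-1)!. \tag{8}$$

By Step 1, multipliers continue along $y$ and are bounded by $1$ there. This settles $n=1$, and the case $\tau=0$ is trivial. It remains to treat $T'T''$, with sizes $n'$ and $n''$.

Let $z=z_v(t)$ be the second coordinate of $Z_v(t)$. By induction, $\hat T'$ continues along $z_v$ and $\hat T''$ continues along $y-z_v$. By the monodromy theorem, the resulting germs vary continuously with $(t,v)$. Using them, define for $\xi$ near $y(t)$

$$F_t(\xi)=\int_0^\tau\hat T'(z)\,\hat T''(\xi-z)\,\partial_vz\,dv+\int_{y(t)}^\xi\hat T'(\eta)\,\hat T''(\xi-\eta)\,d\eta .$$

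By Cauchy's theorem, $F_0=\hat T'*\hat T''$, and $F_{t'}=F_t$ near $y(t)$ when $t'$ is close to $t$. So $F_t$ is the required continuation. Finally,

$$|F_t(y(t))|\le C_0\int_0^\tau\frac{(C_0v)^{n'-1}}{(n'-1)!}\,\frac{(C_0(\tau-v))^{n''-1}}{(n''-1)!}\,dv=\frac{(C_0\tau)^{n-1}}{(n-1)!}.$$

This proves (8).

To get bounds on discs, apply the argument to $\pi|_{[0,t]}$ followed by any segment of length at most $\delta/2$. All these paths admit the same parameters $\ell+\delta/2$ and $\delta/2$, and hence a common $K$ and $C_0$. ∎

Summing over $n$ gives the following consequence.

**Corollary 7.** If $U\supset K$ and $h\prec\varphi$ with $\varphi$ convergent, then $\hat h$ continues along $\pi$.

## 4. Proofs of Theorems 1 and 3

Say that a germ is *representable over $U$* if it is a finite sum of integrals

$$\int_{\mathcal C^N}\prod_{S\in N}(1-\rho_S/\zeta_S)^{-1}\,d\nu(\zeta).$$

Here $N$ is nested, $\nu$ is a finite complex measure, and the contour $\mathcal C$ satisfies, for some $c_0>0$,

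$$|\zeta-b\xi|\ge c_0(1+|\zeta|+|\xi|)\qquad(\zeta\in\mathcal C,\ \xi\in U). \tag{9}$$

**Proposition 8.** Suppose all kernels are representable over $U$. Then each $\gamma_i$ is dominated, in the sense of $\prec$, by a convergent series. So is $\langle B\rangle$, for every germ $B$ representable over $U$.

*Proof.* Write $\gamma=x(c+u)$, where $c_i=\sum_{p\in\mathcal P_i,\,w_p=1}A_p(0)$ and $u(0)=0$. Then $b=s\cdot c$, and (2) reads $u=\Psi(u)$, where

$$\Psi_i(u)=\sum_{p\in\mathcal P_i}x^{w_p-1}\langle A_p\rangle-c_i .$$

For now let $u$ be any vector of series with $u_i\prec\varphi$, where $\varphi(0)=0$. Form $\gamma$, $D_\mu$ and $\langle\cdot\rangle$ from this $u$.

Call an expression *small* if it is $\prec t\,\Pi(t,\varphi(t))$ for some convergent two-variable series $\Pi$ with nonnegative coefficients, independent of $u$, $\varphi$ and the contour variables. We show that $\Psi_i(u)$ is small.

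Write
$$D_\mu=b\nabla+V,\qquad V=(s\cdot u)\nabla+x\,\mu\cdot(c+u),\qquad R^0=(\zeta-b\nabla)^{-1}.$$
Suppose $h\prec\psi$. By (9), each of $R^0h$, $\zeta R^0h$ and $\nabla R^0h$ is $\prec C\psi$. After enlarging $C$, it follows that $VR^0h\prec C(\varphi+t+t\varphi)\psi$.

The $x$-adically convergent expansion $(\zeta-D_\mu)^{-1}=R^0\sum_k(VR^0)^k$ now gives

$$(\zeta-D_\mu)^{-1}h,\quad R_{\zeta,\mu}h\quad\prec\quad\frac{C\psi}{1-C(\varphi+t+t\varphi)}.$$

Both operators therefore preserve smallness. Moreover, $\mu\cdot\gamma$ is small, and

$$R_{\zeta,\mu}h-1=R_{\zeta,\mu}(h-1)+(\zeta-D_\mu)^{-1}(\mu\cdot\gamma).$$

So the expressions of the form $1+\text{small}$ are stable under resolvents and under products. In particular, (6) has this form. Integrating against $\nu$ shows that $\langle B\rangle-B(0)$ is small for every representable $B$. Hence $\Psi_i(u)\prec t\,\Pi(t,\varphi)$ for one $\Pi$ and all $i$.

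Now let $\varphi$ solve $\varphi=t\,\Pi(t,\varphi)$. It has nonnegative coefficients, and it converges by the implicit function theorem. Every component of every iterate $\Psi^k(0)$ is $\prec\varphi$.

If $u\equiv u'\bmod x^k$, then $\Psi(u)\equiv\Psi(u')\bmod x^{k+1}$. So the iterates converge coefficientwise to the solution $u$, and $u_i\prec\varphi$. Both assertions follow. ∎

*Proof of Theorem 1.* Given an allowed path, take $K$ from Lemma 6. Choose a bounded open set $U\supset K$ whose closure avoids $P$.

Take a large disc, whose boundary avoids $\Sigma$, and remove small discs about the points of $\Sigma$ inside it. We can do this so that the remaining open region contains $b\overline U$. Let $\mathcal C$ be its oriented boundary. Then (9) holds by compactness.

Cauchy's formula represents each term (5) over $U$, with

$$d\nu=\Phi(\zeta)\prod_{S\in N}\frac{d\zeta_S}{2\pi i\,\zeta_S}. \tag{10}$$

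The same applies to $e^{L\rho}$, and $G_i=\langle e^{L\rho}\rangle$ for $\mu=\mathbf 1_i$. Apply Proposition 8 and Corollary 7. ∎

*Proof of Theorem 3.* We may assume $\varepsilon<1$. Take $\mathcal C=\partial W_{\varepsilon/2}$ and $U=b^{-1}W_{\varepsilon/4}$. Then (9) holds. The decay of $\Phi$ justifies Cauchy's formula and makes the measure (10) finite.

By Proposition 8, $\gamma_i$ is dominated by a convergent series. Since $U$ is star-shaped, (7) gives $|\hat\gamma_i(\xi)|\le Ce^{C|\xi|}$ on $U$. ∎

## 5. Feynman kernels: proof of Theorem 2

Consider a connected graph with edge set $E$ and two distinct marked vertices. A Euclidean momentum $q$, with $q^2=1$, enters at one marked vertex and leaves at the other. Let the dimension $d$ be even, let $a_e\in\mathbb Z$, and let $\mathcal N$ be a polynomial in the scalar products of the momenta. The regularized integral is

$$\mathcal I(\rho)=\int\mathcal N\,\prod_{e\in E}(k_e^2)^{\rho_e-a_e}\prod_{\text{loops}}d^dk .$$

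Schwinger's parametrization expresses it as a finite linear combination of projective integrals

$$\frac{\Gamma(n-\rho_E)}{\prod_e\Gamma(a_e-\rho_e)}\int\mathcal U^{\,n'-\rho_E}\,\mathcal F^{\,n''+\rho_E}\prod_e\alpha_e^{n_e-\rho_e}\frac{d\alpha_e}{\alpha_e}, \tag{11}$$

with integers $n,n',n'',n_e$. Here $\mathcal U=\sum_T\prod_{e\notin T}\alpha_e$, summed over spanning trees. The polynomial $\mathcal F$ is the same sum for the graph with its two marked vertices identified. As usual, (11) is defined by analytic continuation in each sector [H, Sp].

A *Feynman kernel* is a finite linear combination of such integrals, with entire coefficients such as $\rho_E$, that is holomorphic at $0$. We also allow two variations. An edge may carry a sum of insertion variables, with disjoint sets of variables on different edges. An edge may also carry no variable, in which case we take the constant Laurent coefficient at $\rho_e=0$.

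Write $\mathbb Z^*=\mathbb Z\setminus\{0\}$. Let $\mathcal M$ be the space of finite sums of terms

$$\Phi\big((\rho_S)_{S\in N}\big)\Big/\prod_{S\in N}\rho_S^{k_S}, \tag{12}$$

with $N$ nested, $k_S\ge0$, and $\Phi$ holomorphic on $(\mathbb C\setminus\mathbb Z^*)^N$.

Singletons and the full set can be added to any nested family. So $\mathcal M$ is stable under multiplication by entire functions. It is also stable under both variations above. For the second, use the chain rule and note that the nonempty sets $S\setminus\{e\}$ are again nested.

**Lemma 9.** $\mathcal I\in\mathcal M$.

*Proof.* Consider the Hepp sector $\alpha_1\le\dots\le\alpha_m=1$. Put $\alpha_j=t_j\cdots t_{m-1}$ and $S_j=\{1,\dots,j\}$.

The greedy spanning tree maximizes $|T\cap S_j|$ for all $j$ at once. Hence

$$\mathcal U=\tilde{\mathcal U}\prod_jt_j^{h_j},\qquad\mathcal F=\tilde{\mathcal F}\prod_jt_j^{h_j+\epsilon_j},$$

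where the polynomials $\tilde{\mathcal U}$ and $\tilde{\mathcal F}$ are at least $1$ on the unit cube. Here $h_j$ is the loop number of $S_j$. Also $\epsilon_j=1$ if $S_j$ connects the marked vertices, and $\epsilon_j=0$ otherwise.

The sector integral is therefore $J(\lambda,\rho_E)$, where

$$J(\lambda,z)=\int_{[0,1]^{m-1}}\tilde{\mathcal U}^{\,n'-z}\tilde{\mathcal F}^{\,n''+z}\prod_jt_j^{\lambda_j-1}dt_j,\qquad \lambda_j\in\mathbb Z+\begin{cases}-\rho_{S_j}&\text{if }\epsilon_j=0,\\ \rho_{E\setminus S_j}&\text{if }\epsilon_j=1.\end{cases}$$

Repeated integration by parts shows that $J(\lambda,z)/\prod_j\Gamma(\lambda_j)$ is entire in the independent variables $(\lambda,z)$.

Since $\epsilon_j$ is nondecreasing, each $S_j$ with $\epsilon_j=0$ is disjoint from each $E\setminus S_k$ with $\epsilon_k=1$. These two chains together form a nested family. The prefactor in (11) involves only $E$ and singletons. ∎

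It remains to remove the poles at $\rho_S=0$. They may be present in individual terms even when they cancel in the sum.

**Lemma 10.** An element of $\mathcal M$ that is holomorphic at $0$ is $\mathbb Z^*$-admissible.

*Proof.* Number the variables $1,\dots,m$. Let $\mathcal M_j$ be spanned by the terms (12) in which $k_S>0$ only for $S\subset\{j+1,\dots,m\}$. Then $\mathcal M_0=\mathcal M$, and $\mathcal M_m$ consists of the admissible kernels. It suffices to show that if $A\in\mathcal M_{j-1}$ is holomorphic at $0$, then $A\in\mathcal M_j$.

In any term of $A$, the members of $N$ containing $j$ form a chain. Call such a member a *pole* if $k_S>0$, and an *argument* if it is among the variables of $\Phi$. Delete the members of the chain that are neither.

If both kinds occur, some pole $S$ and some argument $T$ are equal or consecutive in the chain. Write

$$\Phi(\dots,\rho_T,\dots)=\Phi(\dots,\rho_T-\rho_S,\dots)+\rho_S\,\Phi^\flat(\dots,\rho_T,\rho_T-\rho_S,\dots).$$

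Here $\Phi^\flat$ is the divided difference. It is holomorphic when all its variables lie in $\mathbb C\setminus\mathbb Z^*$.

The new variable $\rho_T-\rho_S$ is $0$ or $\pm\rho_{S\triangle T}$. The set $S\triangle T$ does not contain $j$, and it is nested with $N$. To see this, suppose by symmetry that $S\subset T$. A member containing $j$ lies in $S$ or contains $T$. A member not containing $j$ lies in $S$, lies in $T\setminus S$, or is disjoint from $T$.

Since $\mathbb Z^*=-\mathbb Z^*$, we obtain two terms of $\mathcal M_{j-1}$. In the chain, the first has fewer arguments and the second has smaller total pole order, while the other quantity does not increase. So the process terminates.

It ends with $A=A'+A''$, where $A'\in\mathcal M_j$. In each term of $A''$, the variable $\rho_j$ occurs in the denominator and nowhere else.

Fix small generic values of the other variables. Then $A''$ is a rational function of $\rho_j$ that vanishes at infinity and has all its poles near $0$. But $A''=A-A'$ is holomorphic in $\rho_j$ on a fixed disc about $0$. Hence $A''=0$. ∎

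Lemmas 9 and 10 show that Feynman kernels are $\mathbb Z^*$-admissible. If $b\ne0$, then $\Omega_\ell\subset b^{-1}\mathbb Z$, and $\Omega_\ell$ is empty for $\ell<1/|b|$. If $b=0$, then $P$ is empty. Theorem 2 now follows from Theorem 1. ∎

## 6. The nearest singularities

From now on there is one unknown $\gamma=x(\gamma_1+u)$, subscripts on series denote coefficients, and $b=s\gamma_1\ne0$.

### 6.1 A singular Volterra equation

Put $I_\alpha(t)=\Gamma(\alpha+1)t^{-\alpha-1}$ when $\alpha$ is not a negative integer. Put $I_{-1-k}(t)=(-1)^{k+1}t^k\log t/k!$ for $k\geq 0$. Modulo functions holomorphic at $0$,

$$tI_\alpha\equiv\alpha I_{\alpha-1},\qquad\int_t^{t_0}I_\alpha\equiv I_{\alpha-1}. \tag{13}$$

Also $[w^n]I_\alpha(1-w)=\Gamma(n+\alpha+1)/n!$ for large $n$.

Say that $Y$ has *type $\alpha$* if, modulo a holomorphic function, it is a convergent sum $\sum_{k\ge0}a_kI_{\alpha-k}$ with $a_0\ne0$.

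**Lemma 11.** Let $B$ be a disc centred at $0$, and let $0\neq t_0\in B$. Let $K$ and $h$ be holomorphic near $\overline B\times\overline B$ and $\overline B$ respectively. Suppose that, near $t_0$,

$$tY(t)-\int_t^{t_0}K(t,t')Y(t')\,dt'=h(t).$$

Then $Y$ is holomorphic at $0$ or has type $K(0,0)$.

*Proof.* Write the equation as $\mathcal LY=h$. By Picard iteration, $\mathcal L$ is bijective on germs at $t_0$, and also on holomorphic functions on the universal cover of $B\setminus\{0\}$.

Let $\mathcal O$ be the disc algebra of $B$. On $\mathcal O$, multiplication by $t$ has Fredholm index $-1$, and the integral operator is compact. Since $\mathcal L$ is injective, $\mathcal L\mathcal O$ has codimension one in $\mathcal O$. So the space $\mathcal V=\mathcal L^{-1}\mathcal O$, taken on the cover, satisfies $\dim\mathcal V/\mathcal O=1$.

Monodromy around $0$ preserves $\mathcal V$, because moving the base point to another sheet changes the integral by an element of $\mathcal O$. It therefore sends $Y$ to $cY+h_1$, with $c\ne0$ and $h_1\in\mathcal O$. Modulo $\mathcal O$, it follows that $Y$ equals $t^\nu\phi(t)$ or $\phi(t)+h_1(t)\log t/(2\pi i)$, with $\phi$ single-valued.

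Along rays, uniformly for bounded arguments, we have $|tY(t)|\le C+C\int_{|t|}^{|t_0|}|Y|$. Gronwall's inequality gives polynomial growth in $1/|t|$, so $\phi$ is meromorphic at $0$.

Thus $Y$ is holomorphic or has some type $\alpha$. In the second case, compare coefficients of $I_{\alpha-1}$ using (13). This gives $\alpha=K(0,0)$. ∎

### 6.2 Linearization

Suppose $\hat u$ is holomorphic in $\Delta=\{|\xi|<r/|b|\}$, and let $\omega=z/b$ with $|z|=r$. Take a disc $\mathbb D$ about $\omega$ of radius less than $|\omega|/2$, and a point $\xi_0\in\mathbb D\cap\Delta$. For functions on $\mathbb D\cap\Delta$, write $f\equiv g$ if $f-g$ extends holomorphically to $\mathbb D$.

A *Volterra operator* is an operator $\mathcal Kf(\xi)=\int_{\xi_0}^\xi K(\xi,\eta)f(\eta)\,d\eta$, with $K$ holomorphic on $\mathbb D^2$. These operators form an algebra, and $(1-\mathcal K)^{-1}-1$ is again a Volterra operator. The integral kernel of a product of two of them vanishes on the diagonal.

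If $f$ and $g$ are holomorphic in $\Delta$, then

$$f*g\equiv\int_{\xi_0}^\xi\big(g(\xi-\eta)f(\eta)+f(\xi-\eta)g(\eta)\big)\,d\eta. \tag{14}$$

Indeed, the omitted part is an integral from $\xi-\xi_0$ to $\xi_0$, which is holomorphic for $\xi\in\mathbb D$.

For $y=R_{\zeta,\mu}h$, the Borel transform of $(\zeta-D_\mu)y=\zeta h$ is

$$(\zeta-b\xi)\hat y=s\,\hat u*(\xi\hat y)+\mu h_0\hat\gamma+\mu\,\hat\gamma*\hat y+\zeta\hat h. \tag{15}$$

Suppose $|\zeta|\ge r$ and $\hat h$ is holomorphic in $\Delta$. Then (15) is a regular linear Volterra equation in $\Delta$, so $\hat y$ is holomorphic in $\Delta$.

Call a series $h$ *tame* if $\hat h$ is holomorphic in $\Delta$ and $\hat h\equiv\mathcal K\hat u$ for some Volterra operator $\mathcal K$. We need three facts.

1. Constants are tame, and so is $\gamma$, because $\hat\gamma\equiv\int_{\xi_0}^\xi\hat u$. By (14), sums and products of tame series are tame.
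2. If $h$ is tame, $|\zeta|\ge r$ and $\zeta/b\notin\mathbb D$, then $R_{\zeta,\mu}h$ is tame. Indeed, (14) and (15) give $\hat y\equiv\mathcal K_1\hat y+\mathcal K_2\hat u$, and $1-\mathcal K_1$ is invertible.
3. Let $B$ be a term (5) with $\Phi$ holomorphic on a polydisc of radius greater than $r$. Then $\langle B\rangle$ is tame if $\mathbb D$ is small. To see this, apply Cauchy's formula on circles of radius $r'>r$, followed by (6) and facts 1 and 2. All integral kernels and holomorphic remainders depend continuously on $\zeta$, so they can be integrated.

**Proposition 12.** Let $y=R_{z,\mu}h$ with $h=1$ or $h=\gamma^2$. Suppose that $\hat u\equiv\kappa\hat y+\mathcal K_1\hat y+\mathcal K_2\hat u$ with $\kappa\ne0$. Then either $\hat y$ and $\hat u$ are both regular at $\omega$, or both have type

$$\lambda=(s\gamma_2\omega+\mu\kappa h_0+\mu\gamma_1)/b$$

in the variable $t=1-\xi/\omega$.

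*Proof.* Inverting $1-\mathcal K_2$ gives $\hat u\equiv\kappa\hat y+\mathcal K_3\hat y$. Substitute this into (15) with $\zeta=z$, and use (14). We obtain $b(\omega-\xi)\hat y\equiv\mathcal K\hat y$ for a Volterra operator $\mathcal K$.

The four terms on the right of (15) contribute $s\gamma_2\omega$, $\mu h_0\kappa$, $\mu\gamma_1$ and $0$, respectively, to $K(\omega,\omega)$. Here we use $\hat u(0)=\gamma_2$, $\hat\gamma(0)=\gamma_1$, and the fact that products of Volterra operators contribute nothing on the diagonal.

Lemma 11, on a slightly smaller disc, gives the claim for $\hat y$. The claim for $\hat u$ follows from (13). ∎

We pass to coefficients by the transfer theorem for several singularities [FS, Theorem VI.5]. It applies to a function holomorphic in a disc larger than $\Delta$, slit radially at finitely many points of $\partial\Delta$. Its algebraic-logarithmic expansions at those points may then be transferred term by term to the coefficients, and the contributions added.

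Theorem 1 supplies the slit disc, since every segment from $0$ that avoids $P$ is allowed. A singularity of $\hat u$ of type $\lambda$ at $\omega$ thus contributes to $\gamma_n$ the asymptotic series

$$\omega^{2-n}\sum_{k\ge0}a_k\,\Gamma(n+\lambda-1-k). \tag{16}$$

### 6.3 Proof of Theorem 4

Write
$$\rho F(\rho)=\sum_{z\in Z}\frac{\kappa_z}{1-\rho/z}+B(\rho),\qquad\kappa_z=-\operatorname{Res}_zF,$$
where $B$ is holomorphic in a disc of radius greater than $r$. By Theorem 1, $\hat u$ is holomorphic in $\Delta$.

At $\omega=z/b$, facts 1–3 show that $u-\kappa_zR_{z,\mu}1$ is tame. So Proposition 12 applies with $h=1$, $\gamma_1=f_0$ and $\gamma_2=\mu f_0f_1$. It gives $\lambda=\alpha_z+1$. Together with (16), this proves the expansion and the assertion about $S_z=0$.

In the positive case, Pringsheim's theorem gives $r\in Z$. The series $\gamma$ and $y=R_{r,\mu}1$ have nonnegative coefficients, with $y_1>0$ and $y_{n+1}\ge(b/r)\,n\,y_n$. Hence $\hat y$ has radius of convergence exactly $r/b$. By Pringsheim's theorem again, it is singular at $r/b$. Proposition 12 then gives $S_r\ne0$. ∎

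## 7. The Wess–Zumino equation: proof of Theorem 5

The kernel (4) has the form (5), with $N=\{\{1\},\{2\},\{1,2\}\}$ and $\Sigma=\mathbb Z^*$. Since $b=3$, Theorem 1 gives the continuation.

### 7.1 Summability

Put $\operatorname{sinc}\rho=\sin(\pi\rho)/(\pi\rho)$, and let $\mathrm B$ be Euler's beta function. The reflection formula gives

$$H=(1+\sigma)\,\mathrm B(1+\rho_1,1+\rho_2)^2\,\frac{\operatorname{sinc}\rho_1\operatorname{sinc}\rho_2}{\operatorname{sinc}\sigma}.$$

Let $0<\theta<\pi/2$ and let $\varepsilon$ be small. On $W_\varepsilon+W_\varepsilon$ we have $|\operatorname{sinc}\rho|\asymp e^{\pi\operatorname{Im}\rho}/(1+|\rho|)$.

For $\rho_1,\rho_2\in W_\varepsilon$, put $m=1+\max_j|\rho_j|$. Euler's integral gives

$$|\mathrm B(1+\rho_1,1+\rho_2)|\le\mathrm B(1+\operatorname{Re}\rho_1,1+\operatorname{Re}\rho_2)\le Cm^{\varepsilon-1}.$$

Hence $|H|\le Cm^{2\varepsilon-1}$, and Theorem 3 applies with $N=\{\{1\},\{2\}\}$. Complex conjugation handles negative $\theta$.

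### 7.2 The exponent

Put $g(x)=-\gamma(-x)$ and $A(\rho)=H(-\rho)$. From now on, form all operators, brackets and the series $u$ from $g$. Thus $D_\mu=g\,(\mu+3x\partial_x)$, and

$$g=x\langle A\rangle=x+2x^2+14x^3+\cdots.$$

Computing residues gives

$$A=\frac{1+\rho_2}{1-\rho_1}+\frac{1+\rho_1}{1-\rho_2}+\frac{\rho_1\rho_2}{2(1+\sigma)}+B,$$

where $B$ is holomorphic on the domain $|\rho_1|,|\rho_2|,|\sigma|<2$.

This domain is a hyperplane section of a polydisc in $\mathbb C^3$. By Cartan's extension theorem, a holomorphic function on a closed submanifold of a polydisc extends to the polydisc. So $B=\Phi(\rho_1,\rho_2,\sigma)$ as in fact 3, and $\langle B\rangle$ is tame at both $\omega=\pm\frac13$.

With $y=R_{1,1}1$ and $\tilde y=R_{-1,2}\,g^2$, the equation becomes

$$1+u=2(1+g)y+\tfrac12\tilde y+\langle B\rangle .$$

At $\omega=\frac13$, the series $\tilde y$ is tame. By (14), Proposition 12 applies to $y$ with $\kappa=2$. It gives $\lambda=(2+2+1)/3=\frac53$.

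At $\omega=-\frac13$, the series $y$ is tame. Proposition 12 applies to $\tilde y$ with $\kappa=\frac12$, and gives $\lambda=(-2+0+2)/3=0$. Both exponents agree with those found in [BC].

By (16), there are constants $S$ and $S'$ with

$$g_n=3^n\Gamma(n+\tfrac23)\big(S+S'/n+O(n^{-5/3})\big), \tag{17}$$

and $S\ne0$ if $\hat y$ is singular at $\frac13$.

### 7.3 The leading renormalon does not cancel

Some Taylor coefficients of $A$ are negative. Nevertheless, we show that all $g_n\ge0$.

Write $\ll$ for coefficientwise inequality, and $|\cdot|$ for coefficientwise absolute value. Put $q=\rho_1\rho_2$ and $Q=1/((1-\rho_1)(1-\rho_2))$.

**Lemma 13.** $|A-Q|\ll\frac52\,q/(1-\sigma)$.

*Proof.* Euler's product for $\Gamma$ gives $A=(Q+qT)(1+qE)$, where

$$T=\frac Q{1+\sigma},\qquad1+qE=\prod_{n\ge2}\Big(1-\frac{2\sigma q}{(n+\sigma)(n-\rho_1)(n-\rho_2)}\Big).$$

So $A-Q=q\big(T+E(Q+qT)\big)$. We have

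$$3T=Q+\frac1{(1-\rho_1)(1+\sigma)}+\frac1{(1-\rho_2)(1+\sigma)}.$$

In each of the last two fractions, the coefficient of $\rho_1^i\rho_2^j$ is an alternating sum of nondecreasing binomial coefficients, the largest being $\binom{i+j}i$. Hence $|T|\ll1/(1-\sigma)$.

Since $1+\binom{i+j-2}{i-1}\le\binom{i+j}i$ for $i,j\ge1$, we also have $|Q+qT|\ll1/(1-\sigma)$.

Next use $q\ll\sigma^2/2$ and $1/((n-\rho_1)(n-\rho_2))\ll1/(n(n-\sigma))$. They give $|E|\ll\phi(\sigma)$, where

$$\phi(\sigma)=\frac2{\sigma^2}\Big(\prod_{n\ge2}\Big(1+\frac{\sigma^3}{n(n-\sigma)^2}\Big)-1\Big).$$

We have $\sum_{n\ge3}1/(n(n-1)^2)=\pi^2/6-3/2<0.145$. Therefore
$$\phi(1)\le2\big(\tfrac32e^{0.145}-1\big)<\tfrac32.$$
Finally, $\phi(\sigma)/(1-\sigma)\ll\phi(1)/(1-\sigma)$. Adding the bounds proves the lemma. ∎

**Lemma 14.** $g_n\ge0$ for all $n$.

*Proof.* Put $v=y-1$, $w=D_1v$ and $M=\langle q/(1-\sigma)\rangle$. By §2,

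$$v=g+w,\qquad\langle Q\rangle=(1+v)^2,\qquad v^2=\langle qQ\rangle,\qquad M=g^2+D_2M.$$

We prove by induction that $g_n\ge0$ and $w_n\le3(n-1)g_n$. This holds for $n\le3$, since $(g_1,g_2,g_3)=(1,2,14)$ and $(w_1,w_2,w_3)=(0,4,50)$.

Assume it holds through degree $n\ge3$. Through that degree, the bracket of every monomial has nonnegative coefficients, and

$$w=D_1g+D_1w=4g^2+g\,(3x\partial_x-3)g+D_1w\ \gg\ 4g^2+D_2w.$$

Compare this degree by degree with the equation for $M$. We get $4M\ll w\ll v$ through degree $n$. Also $v^2\ll M$ through degree $n$, because $Q\ll1/(1-\sigma)$.

For $1\le k\le n$, Lemma 13 now gives $|g_{k+1}-2v_k-(v^2)_k|\le\frac52M_k\le\frac58v_k$. Hence

$$\tfrac{11}8v_k+(v^2)_k\ \le\ g_{k+1}\ \le\ \tfrac{23}8v_k.$$

In particular $g_{n+1}\ge0$. The upper bound gives

$$w_{n+1}=\sum_{j=1}^n(3j+1)\,v_j\,g_{n+1-j}\le(3n+1)v_n+\tfrac{23}{16}(3n+2)(v^2)_n .$$

Using $n\ge3$ and $(v^2)_n\le v_n/4$, we conclude that

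$$\frac{w_{n+1}}{3n}\le\tfrac{10}9v_n+2(v^2)_n\le\tfrac{49}{36}v_n+(v^2)_n\le g_{n+1},$$

because $\frac{49}{36}<\frac{11}8$. This completes the induction. ∎

By Lemma 14 and the equation $y=1+D_1y$, we have $y_{n+1}\ge(3n+1)y_n>0$. So $\hat y$ has radius of convergence exactly $\frac13$. By Pringsheim's theorem, it is singular at $\frac13$.

Thus $S\ne0$ in (17), and $S>0$ because $g_n\ge0$. Both asymptotic statements of Theorem 5 follow from (17). ∎
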